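\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On integral-preserving discretization of Darboux integrable differential-discrete equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The passage from a Darboux integrable differential-discrete equation to a discrete equation with the same integral is studied in the local analytic setting. It is proved that every such equation with an $n$-integral of order at most two has a Darboux integrable discretization which keeps all the $x$-integrals and has the correct continuum limit. General formulas are given for the discrete equation and for its second integral. The bound two is shown to be sharp. For integrals of any order, it is proved that an equation which inherits the minimal integral of a Darboux integrable equation is itself Darboux integrable.
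\end{abstract}

\section{Introduction}

A natural requirement on a discretization of a Darboux integrable equation is that it keep one of the integrals. Recall that Darboux integrability of
\begin{equation}\label{cont}
w_{xy}=h(w,w_x,w_y)
\end{equation}
means the existence of a non-constant $x$-integral $J(w,w_y,\dots)$ and a non-constant $y$-integral $G(w,w_x,\dots)$, so that $D_xJ=0$ and $D_yG=0$ on solutions, see \cite{AFV,ZhiS}. For a differential-discrete equation
\begin{equation}\label{semi}
t_{1x}=g(t,t_1,t_x),\qquad t_j=D^jt=t(n+j,x),
\end{equation}
one asks for an $x$-integral $F(t,t_1,\dots,t_k)$ and an $n$-integral $I(t,t_x,\dots,D_x^lt)$, that is, for non-constant functions with
\[
D_xF=0,\qquad DI=I,
\]
see \cite{AS,HP}. The numbers $k$ and $l$ are the orders of the integrals.

Habibullin, Zheltukhina and Sakieva \cite{HZhS} suggested discretizing in two steps. In the first step one finds an equation (\ref{semi}) with $I=G$. This was done for the Goursat list in \cite{HZhS,HZh}, and in each case a separate computation showed that the new equation also has an $x$-integral. Smirnov \cite{Sm} established the same phenomenon for the two-dimensional Toda lattices.

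In the second step one finds a discrete equation with the integral $F$. This is a functional equation, which was treated in \cite{HZhS} for three integrals. Zheltukhin and Zheltukhina \cite{ZZ} approached it through an ansatz suggested by characteristic algebras. They obtained a discrete equation, without a step parameter, for equation $(3^*b)$ of \cite{HZhS}. For $(3^*a)$ their ansatz gave a linear equation, and for three more equations they left the existence of the second integral open. Discrete Darboux integrable equations with an autonomous first order integral had been described by Startsev \cite{St}. We know of no general result on the solvability of the second step or on the integrability of its outcome.

We prove such results here. For $l\le2$ and any $k$, the second step has a solution with the correct continuum limit, and we describe all its solutions locally. This covers all the Darboux integrable equations of \cite{HZhS,HZh}. For $l=3$ a solution with the correct limit may fail to exist. For all $k$ and $l$, and in both steps, the second integral exists automatically. We do not determine which equations with $l\ge 3$ can be discretized.

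Section 2 contains the definitions and the construction. The theorems are stated and then proved in Section 3, and Section 4 applies them to equations considered in \cite{ZZ}.

\section{Preliminaries}

We write $u_{j\bar i}=D^j\bar D^iu=u(n+j,m+i)$ and consider discrete equations
\begin{equation}\label{discr}
u_{1\bar1}=f(u,u_1,u_{\bar1}),
\end{equation}
where $f$ may depend on $n$ and $m$. We suppose that $g_{t_x}\neq0$ and $f_uf_{u_1}f_{u_{\bar1}}\ne0$. The independent coordinates are $t_j$ and $D_x^it$ for (\ref{semi}), and $u_j$ and $u_{\bar i}$ for (\ref{discr}). A \emph{row} of a solution is the sequence of its values for a fixed $m$.

As in \cite{ZZ}, an $n$-integral of (\ref{discr}) of order at most $l$ is a sequence of non-constant functions with
\[
J_{n+1}(u_1,u_{1\bar1},\dots,u_{1\bar l})=J_n(u,u_{\bar1},\dots,u_{\bar l}),
\]
and $m$-integrals are defined symmetrically. The equation is Darboux integrable if it has both. The second step of discretization asks for $f$ such that
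\begin{equation}\label{keep}
\bar DF=F,\qquad F=F(u,u_1,\dots,u_k).
\end{equation}
A family $f_\varepsilon$ \emph{tends to} (\ref{semi}) if, locally uniformly,
\begin{equation}\label{limit}
f_\varepsilon(t,t_1,t+\varepsilon p)=t_1+\varepsilon g(t,t_1,p)+o(\varepsilon).
\end{equation}

All functions are analytic, real or complex. Each equation is considered near a reference solution, which is generic in the usual sense that the ranks occurring below are locally constant. The words ``small'' and ``close'' refer to an arbitrarily long but finite range of $n$. An integral is \emph{minimal} if no integral of the same kind and of lower order exists, even locally.

Since an integral can have several branches, we must say what it means for two equations to share it. Let $F$ be defined on a domain where $F_tF_{t_k}\ne0$, and let $c_j^*$ be the value of $D^jF$ on the reference solution of (\ref{semi}). The strings $(t_{-N},\dots,t_{N+k})$ with $D^jF=c_j^*$ for $|j|\le N$ form a $k$-dimensional manifold $S_N$ with local coordinates $t,\dots,t_{k-1}$. We say that (\ref{discr}) \emph{inherits} $F$ if (\ref{keep}) holds and, for every $N$, the rows of its reference solution lie in the same connected component of $S_N$ as the reference solution of (\ref{semi}). Rows in $S_N$ close to the latter solution have this property.

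Similarly, (\ref{semi}) \emph{inherits} a $y$-integral $G$ of order $k$ of (\ref{cont}) if $DG=G$ and the reference $k$-jets in $x$ of $w,t,t_1,\dots$ lie in one connected component of a level set of $G$. Here $G$ is restricted to the domain where its derivative with respect to $D_x^kw$ does not vanish.

We now describe the construction. It applies the idea of exact difference schemes \cite{Mi} to the ordinary differential equation $I=\mathrm{const}$. Suppose that (\ref{semi}) has an $n$-integral $I(t,t_x,t_{xx})$ of order two. If it has one of order one, we take the $x$-derivative of that integral. Solve $I=\gamma$ near the reference solution:
\begin{equation}\label{ode}
t_{xx}=\psi(t,t_x,\gamma).
\end{equation}
Let $\Gamma_\gamma^\varepsilon$ be the map of the $(t,p)$-plane, $p=t_x$, that advances the solutions of (\ref{ode}) by $\varepsilon$. Take one such map, or a finite composition
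\[
\Gamma=\Gamma_{\gamma_s}^{\varepsilon_s}\circ\dots\circ\Gamma_{\gamma_1}^{\varepsilon_1},
\]
and denote its first component by $T(t,p)$. If $T_p\ne0$, the relation
\[
\Gamma(u,P)=(u_{\bar1},Q)
\]
defines functions $P(u,u_{\bar1})$ and $Q(u,u_{\bar1})$. They are the initial and final slopes of the trajectory from $u$ to $u_{\bar1}$. Our discrete equation is
\begin{equation}\label{main}
P(u_1,u_{1\bar1})=g\bigl(u,u_1,P(u,u_{\bar1})\bigr),
\end{equation}
that is, $f=T(u_1,g(u,u_1,P))$. It is autonomous when $\psi$ is single-valued, for instance when $I$ is linear in $t_{xx}$. Finally, for any fixed $\gamma$ put
\begin{equation}\label{second}
\tilde G=\int_{Q(u,u_{\bar1})}^{P(u_{\bar1},u_{\bar2})}a(u_{\bar1},p)\,dp,
\qquad a(t,p)=I_{t_{xx}}\bigl(t,p,\psi(t,p,\gamma)\bigr).
\end{equation}

\section{Discretization theorems}

We state the results first. Their proofs follow Remark \ref{hyp}.

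\begin{theorem}\label{exist}
Let (\ref{semi}) have an $n$-integral of order at most two.\\
1. Every $x$-integral of (\ref{semi}) is an $m$-integral of (\ref{main}).\\
2. The function $\tilde G$ is an $n$-integral of (\ref{main}).\\
3. For $\Gamma=\Gamma^\varepsilon_\gamma$ and small $\varepsilon\ne0$ we have $T_p\ne0$ and $f_uf_{u_1}f_{u_{\bar1}}\ne0$, and the equations (\ref{main}) tend to (\ref{semi}).

In particular, (\ref{main}) is Darboux integrable whenever (\ref{semi}) is.
\end{theorem}

The next theorem places no restriction on the orders, or on the way the discretization was found.

\begin{theorem}\label{auto}
1. Let (\ref{semi}) have a minimal $x$-integral $F$ and an $n$-integral of order $l$. Then every equation (\ref{discr}) that inherits $F$ has an $n$-integral of order at most $l$.\\
2. Let (\ref{cont}) have a minimal $y$-integral $G$ and an $x$-integral of order $l$. Then every equation (\ref{semi}) that inherits $G$ has an $x$-integral of order at most $l$.
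\end{theorem}

For $l=2$ the construction has a converse.

\begin{theorem}\label{converse}
In part 1 of Theorem \ref{auto} let $l=2$, and let two consecutive reference rows of (\ref{discr}) be sufficiently close to the reference solution of (\ref{semi}). Then the equation linking these rows either has an $n$-integral $J_n(u,u_{\bar1})$ or has the form (\ref{main}) for some $\Gamma$.
\end{theorem}

In the first alternative, solving $J_n=\mathrm{const}$ for $u_{\bar1}$ shows that the equation comes from a one-parameter family of point symmetries of $F$.

Theorem \ref{exist} does not extend to $n$-integrals of order three.

\begin{theorem}\label{sharp}
The equation
\begin{equation}\label{counter}
\sqrt{t_{1x}-t_1^2}+\sqrt{t_x-t^2}=\sqrt3\,(t_1-t)
\end{equation}
has an $n$-integral of order three and the minimal $x$-integral
\begin{equation}\label{F6}
F=\frac{B_0B_2}{d_0d_5B_1},\qquad d_j=t_{j+1}-t_j,\quad B_j=d_jd_{j+1}+d_jd_{j+3}+d_{j+2}d_{j+3}.
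\end{equation}
Every equation (\ref{discr}) with $\bar DF=F$ also has the $m$-integral $(u_3-u_2)/(u_1-u)$. No family of such equations tends to (\ref{counter}).
\end{theorem}

\begin{remark}
Theorem \ref{exist} and its proof remain valid when $g$, $F$, $I$ depend on $x$ and $n$, as in \cite{HZh}. One takes for $\Gamma$ the evolution map of $I=\gamma$ from $x=m\varepsilon$ to $x=(m+1)\varepsilon$. Then $g$ in (\ref{main}) and $F$ are evaluated at $x=m\varepsilon$, and $a$ at $x=(m+1)\varepsilon$.
\end{remark}

\begin{remark}\label{hyp}
Both hypotheses on $F$ in Theorem \ref{auto} are needed. Put $\phi=(t_1-t)e^t$. Then $D\phi/\phi$ is a non-minimal $x$-integral of $t_{1x}=t_x$, and it is conserved by the equation $\bar D\phi=\phi$. The minimal $x$-integral $\sin(2\pi t_1/t)$ of $t_{1x}=t_1t_x/t$ is conserved, with a change of branch, by $u_{1\bar1}/u_{\bar1}=u_1/u+1$.

These two discrete equations give $u_{1\bar i}=u_{\bar i}+\lambda e^{-u_{\bar i}}$ and $u_{1\bar i}=(\lambda+i)u_{\bar i}$ respectively, with $\lambda$ arbitrary. An $n$-integral would therefore satisfy
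\[
\sum_i\frac{1}{e^{u_{\bar i}}-\lambda}\frac{\partial J_n}{\partial u_{\bar i}}=0
\qquad\mbox{or}\qquad
\sum_i\frac{u_{\bar i}}{\lambda+i}\frac{\partial J_n}{\partial u_{\bar i}}=0
\]
identically in $\lambda$. The poles in $\lambda$ are distinct, so $J_n$ would be constant.
\end{remark}

\begin{proof}[Proof of Theorem \ref{exist}]
Call a sequence of pairs $(t_n,p_n)$ \emph{admissible} if $p_{n+1}=g(t_n,t_{n+1},p_n)$. Given such a sequence, let $t_n(x)$ be the solution of (\ref{ode}) with initial data $(t_n,p_n)$. Define $\theta(x)$ by
\[
\theta_x=g\bigl(t_n(x),\theta,t_n'(x)\bigr),\qquad\theta(0)=t_{n+1}.
\]
Then $\theta_x(0)=p_{n+1}$, and $\theta$ solves (\ref{ode}) because $DI=I$. By uniqueness $\theta(x)=t_{n+1}(x)$, so the functions $t_n(x)$ solve (\ref{semi}). Thus $\Gamma^\varepsilon_\gamma$, applied to every pair, preserves admissibility and the values of all $x$-integrals. The same is then true of $\Gamma$.

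Equation (\ref{main}) says that the sequence $(u_n,D^nP)$ is admissible, and $\Gamma$ sends this sequence to $(u_{n\bar1},D^nQ)$. This proves part 1. It also gives the first of the equalities
\begin{equation}\label{ends}
DQ=g(u_{\bar1},u_{1\bar1},Q),\qquad D\bar DP=g(u_{\bar1},u_{1\bar1},\bar DP),
\end{equation}
the second being the shift of (\ref{main}). Differentiation of $DI=I$ with respect to $t_{xx}$ yields
\[
a\bigl(t_1,g(t,t_1,p)\bigr)\,g_p(t,t_1,p)=a(t,p).
\]
By this identity and (\ref{ends}), the substitution $q=g(u_{\bar1},u_{1\bar1},p)$ gives
\[
D\tilde G=\int_{DQ}^{D\bar DP}a(u_{1\bar1},q)\,dq=\int_Q^{\bar DP}a(u_{\bar1},p)\,dp=\tilde G.
\]
Since $a\ne0$ and $P_{u_{\bar1}}=1/T_p\ne0$, the function $\tilde G$ depends on $u_{\bar2}$. This proves part 2.

For $\Gamma=\Gamma_\gamma^\varepsilon$ the function $(T-t)/\varepsilon$ is analytic in $(t,p,\varepsilon)$ and equals $p$ at $\varepsilon=0$. Hence $T_p\neq0$ for small $\varepsilon\ne0$. By the implicit function theorem, $P(t,t+\varepsilon p)$ is also analytic and equals $p$ at $\varepsilon=0$. So (\ref{limit}) holds with an analytic remainder $O(\varepsilon^2)$. Differentiating it we find
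\[
f_{u_1}=1+O(\varepsilon),\qquad f_{u_{\bar1}}=g_p+O(\varepsilon),\qquad f_u=-g_p+O(\varepsilon),
\]
which proves part 3.
\end{proof}

The proof of Theorem \ref{auto} attaches a Lie algebra to the integral alone. Its generators are of the kind used for discrete-time control systems \cite{JS}. Its dimension is bounded by the following standard argument, which also underlies the Vessiot algebras of \cite{AFV}.

\begin{lemma}\label{comm}
Let $\{Z_\gamma\}$ be analytic vector fields near a point of an $M$-dimensional space, with no non-constant common first integral on any open set. Then the germs of analytic vector fields commuting with all $Z_\gamma$ form a Lie algebra of dimension at most $M$ over the constants.
\end{lemma}

\begin{proof}
Take $M+1$ such fields on a common connected neighbourhood. By the Frobenius theorem it contains a point near which some of the $Z_\gamma$ and their commutators form a frame. A non-trivial constant linear combination of the $M+1$ fields vanishes at this point. It is invariant under the flows of the frame, so it vanishes on an open set, and hence identically.
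\end{proof}

\begin{proof}[Proof of Theorem \ref{auto}]
We begin with part 1. Let $k$ be the order of $F$, and put $c_j=D^jF$ and $c=(c_j)$. Consider three tuples of variables:
\begin{gather*}
z=(t,\dots,t_{k-1}),\qquad \zeta=(z,t_x,\dots,D_x^{l-1}t),\\
\eta=(u,\dots,u_{k-1},u_{\bar1},\dots,u_{\bar l}).
\end{gather*}
Their lengths are $k$, $k+l-1$ and $k+l$. For the discrete equation we identify $u_j$ with $t_j$. The equations $D^jF=c_j$ express every $t_i$ through $z$ and $c$. Together with (\ref{semi}) and (\ref{discr}), this gives
\[
D^ns=\Phi_n^s(s,c),\qquad s\in\{z,\zeta,\eta\},\quad n\in\mathbb Z.
\]
Each $\Phi_n^s$ involves finitely many $c_j$. It is locally invertible in $s$, because $F_t$, $F_{t_k}$, $g_{t_x}$ and $f_{u_{\bar1}}$ do not vanish. Define vector fields on the $s$-space, depending on the parameters $c$, by
\[
X^s_{nj}=\Bigl(\frac{\partial\Phi_n^s}{\partial s}\Bigr)^{-1}\frac{\partial\Phi_n^s}{\partial c_j}.
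\]
Let $L^s$ be the Lie algebra of germs, over the constants, generated by their Taylor coefficients in $c$ at $c^*$. The generators of the three algebras carry the same labels. We claim that
\begin{equation}\label{dims}
\dim L^\eta\le\dim L^z\le\dim L^\zeta\le k+l-1.
\end{equation}

For the last inequality, solve $I=\gamma$ for $D_x^lt$ and write $D_x\zeta=Z_\gamma(\zeta)$. Since $D_xc=0$ and $D\gamma=\gamma$, the map $\Phi_n^\zeta(\cdot,c)$ carries $Z_\gamma$ to the corresponding field at the site $n$, which does not depend on $c$. Hence $\Phi_n^\zeta(\cdot,c)^{-1}\circ\Phi_n^\zeta(\cdot,c')$ preserves $Z_\gamma$. Differentiating with respect to $c_j'$ at $c'=c$ we get $[X^\zeta_{nj},Z_\gamma]=0$.

A common first integral $H(\zeta)$ of the $Z_\gamma$ satisfies $D_xH=0$. If $D_x^it$, $i\ge1$, were the highest derivative in $H$, then $D_xH$ would depend on $D_x^{i+1}t$. So $H=H(z)$, and $H$ is constant because $F$ is minimal. Lemma \ref{comm} now gives $\dim L^\zeta\le k+l-1$.

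The projection $\zeta\mapsto z$ sends $X^\zeta_{nj}$ to $X^z_{nj}$. So it maps $L^\zeta$ onto $L^z$, which gives the middle inequality.

For the first inequality, take a linear combination of iterated commutators of the generators that vanishes in $L^z$. For large $N$ it defines an analytic vector field on all of $S_N$. It therefore vanishes on the whole connected component, and in particular near each reference row of (\ref{discr}). Since $\bar Dc=c$, we have
\[
D^n\bar D^iz=\Phi^z_n(\bar D^iz,c),\qquad 0\le i\le l.
\]
The left side is a function of $D^n\eta$, so it is annulled by $\partial/\partial c_j-X^\eta_{nj}$. Applying this operator to the right side, we see that the map $\eta\mapsto\bar D^iz$ sends $X^\eta_{nj}$ to $X^z_{nj}$. Every component of $\eta$ occurs in one of the $\bar D^iz$. Thus our linear combination vanishes in $L^\eta$ too, and (\ref{dims}) is proved.

The tuple $\eta$ has $k+l$ components. By (\ref{dims}) and the Frobenius theorem, $L^\eta$ annuls a non-constant function $J_0(\eta)$. Put
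\[
J_n=J_0\circ\Phi^\eta_n(\cdot,c)^{-1}.
\]
Then $\partial J_n/\partial c_j=-(X^\eta_{nj}J_0)\circ\Phi_n^\eta(\cdot,c)^{-1}=0$. So $J_n$ does not depend on $c$, and $J_n(D^n\eta)=J_0(\eta)$ on all solutions.

The tuple $D^{n-k+1}\eta$ is a function of $u_{n-k+1},\dots,u_n$ and $u_{n\bar1},\dots,u_{n\bar l}$. Hence the equality $J_n(D^n\eta)=J_{n-k+1}(D^{n-k+1}\eta)$ shows that $J_n$ does not depend on $u_{n+1},\dots,u_{n+k-1}$. Thus $\{J_n\}$ is an $n$-integral of order at most $l$.

For part 2, let $k$ be the order of $G$ and let $J$ be the $x$-integral of order $l$. Put $c=G$, $\gamma=J$, identify $t$ with $w$, and take
\[
z=(w,w_x,\dots,D_x^{k-1}w),\quad \zeta=(z,w_y,\dots,D_y^{l-1}w),\quad\eta=(z,t_1,\dots,t_l).
\]
For each of these tuples $D_xs=X^s(s,c)$. Let $L^s$ be generated by the Taylor coefficients of $X^s$ in $c$. We also have $D_y\zeta=Z_\gamma(\zeta)$. From $[D_x,D_y]=0$ and $D_yc=D_x\gamma=0$ we get $[X^\zeta,Z_\gamma]=0$. A common first integral of the $Z_\gamma$ is a $y$-integral depending only on $z$, so it is constant. As before, $\dim L^z\le\dim L^\zeta\le k+l-1$.

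Relations in $L^z$ extend over the connected component of the level set of $G$. Since $Dc=c$, the maps $\eta\mapsto D^iz$, $0\le i\le l$, send $X^\eta$ to $X^z$. Hence (\ref{dims}) holds again, and there is a non-constant $F(\eta)$ with $D_xF=0$. By the argument with the highest derivative, $F$ depends on $t,\dots,t_l$ only.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
We keep the notation of part 1 above, with $\zeta=(z,t_x)$, but use the shorter tuple $\eta=(z,u_{\bar1})$. If $L^\eta$ annuls a non-constant function, the preceding proof gives an $n$-integral $J_n(u,u_{\bar1})$. So assume that $L^\eta$ spans the tangent space at the reference point $\eta^0$.

Choose commutator expressions $X_1,\dots,X_d$ that form a basis of $L^\zeta$. The same expressions span $L^z$ and $L^\eta$. Take a ball $\mathcal O$ around the reference value of $\zeta$ on which the $X_i$, and the $\Phi_n^\zeta$ for $n$ in the given range, are defined. We may assume that the $Z_\gamma$ and their commutators span every tangent space of $\mathcal O$.

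Write $\pi(\zeta)=z$. By the closeness assumption, the values $z^0,z^1$ of $z$ on the two rows lie in $\pi(\mathcal O)$. Choose $\zeta^0\in\mathcal O$ over $z^0$. By the Chow--Rashevskii theorem \cite{AgS}, any two points of $\mathcal O$ are joined by a finite composition of flows of the $Z_\gamma$. So some such composition $\hat\Gamma$ satisfies $\pi\hat\Gamma(\zeta^0)=z^1$. It commutes with the flows of the $X_i$, and it projects to a map $\Gamma$ of the $(t,p)$-plane.

Every $\eta$ near $\eta^0$ is reached from $\eta^0$ by a composition of short flows of the $X_i$. Apply the same composition to $\zeta^0$ and call the result $\zeta$. The four maps $\eta\mapsto z$, $\eta\mapsto\bar Dz$, $\pi$ and $\pi\hat\Gamma$ all send $X_i$ to $X_i$. Therefore
\[
\pi(\zeta)=z,\qquad\pi\hat\Gamma(\zeta)=\bar Dz.
\]
Both rows have the same $c$, and $\Phi_n^\zeta(\cdot,c)$ intertwines the flows of the $Z_\gamma$. It follows that $u_{n\bar1}=T(u_n,p_n)$, where $(u_n,p_n)$ is the admissible sequence determined by $(\zeta,c)$. Since $u_n$ and $u_{n\bar1}$ are independent, $T_p$ is not identically zero. So $p_n=P(u_n,u_{n\bar1})$ at generic points, and admissibility becomes (\ref{main}).
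\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We first find the integrals. Put $s=\sqrt{(t_x-t^2)/3}$ and $v=(t-s)/2$. Equation (\ref{counter}) reads $s+s_1=t_1-t$, so $v_1=(t+s)/2$. Hence
\begin{equation}\label{vchain}
t=v+v_1,\qquad t_x=4(v^2-vv_1+v_1^2),\qquad d_j=v_{j+2}-v_j.
\end{equation}
Define
\[
r=v^2-\tfrac14v_x,\qquad\omega=vr-\tfrac14r_x,\qquad\langle i,j\rangle=r_i+r_j-v_iv_j.
\]
These definitions imply
\begin{equation}\label{br}
D_x\langle i,j\rangle=4(v_i+v_j)\langle i,j\rangle-4(\omega_i+\omega_j).
\end{equation}
By (\ref{vchain}) we have $\langle j,j+1\rangle=0$. So $\omega_1=-\omega$, and $\omega^2$ is an $n$-integral of order three. Alternating sums of the relations $r_j+r_{j+1}=v_jv_{j+1}$ give $\langle j,j+3\rangle=d_jd_{j+1}$ and $\langle j,j+5\rangle=B_j$. Therefore
\begin{equation}\label{cross}
F=\frac{\langle0,5\rangle\langle2,7\rangle\langle1,4\rangle\langle3,6\rangle}
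{\langle0,3\rangle\langle2,5\rangle\langle4,7\rangle\langle1,6\rangle}.
\end{equation}
In each bracket $\omega_i+\omega_j=0$, and each index occurs once in the numerator and once in the denominator. So $D_xF=0$ by (\ref{br}).

Next we interpret $F$ geometrically. Take a polygon with vertices $q_0,q_1,\dots$ and non-vertical sides in the $(X,Y)$-plane. Write $q_j=(v_{2j},r_{2j})$, and write the line $q_jq_{j+1}$ as $Y=v_{2j+1}X-r_{2j+1}$. The incidence conditions are exactly $\langle j,j+1\rangle=0$. Call $t_j=v_j+v_{j+1}$ the \emph{labels} of the polygon. The labels and the vertex $q_0$ are coordinates on the space of polygons.

A bracket in (\ref{cross}) is the value at a vertex of the linear form defining a side. The normalizations cancel, so $F$ and its shifts are projective invariants of the polygon. They are of the type of the corner invariants in \cite{OST}. If all $d_j$ and $B_j$ are non-zero, any four consecutive vertices are in general position. The projective group acts simply transitively on such quadruples.

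Use the homogeneous coordinates $(1,X,Y)$ and the matrix units $E_{ij}$. The equations $v_x=4(v^2-r)$ and $r_x=4(vr-\omega)$ show that all vertices move along the projective vector field with matrix $-4(E_{12}+E_{23}+\omega E_{31})$. Here $\omega$ is independent of the vertices, since it involves $t_{xxx}$. A function of $t,\dots,t_5$ annulled by $D_x$ is thus a function of $q_0,\dots,q_3$ invariant under $E_{12}+E_{23}$ and $E_{31}$. These matrices generate $sl_3$, so the function is constant. Hence $F$ is minimal.

Now let (\ref{discr}) satisfy $\bar DF=F$. Take generic $u_0,\dots,u_{13},u_{\bar1}$. Since $f_{u_1}\ne0$, the values $u_{j\bar1}$ are independent, so we may assume that all $d_j$ and $B_j$ are non-zero on both rows. Let $\Pi=(q_0,\dots,q_7)$ and $\bar\Pi=(\bar q_0,\dots,\bar q_7)$ be the polygons that start at the origin and have the labels $u_j$ and $u_{j\bar1}$. Let $A$ be the projective map with $Aq_j=\bar q_j$ for $0\le j\le3$.

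Fix $u_0,\dots,u_5,u_{\bar1}$, which fixes $A$. The remaining variables $u_6,\dots,u_{13}$ are coordinates on the eight-dimensional space of quadruples $\mathbf q=(q_4,\dots,q_7)$. For generic $\mathbf q$ the polygon $A\Pi$ has finite vertices and non-vertical sides. It has the same first six labels as $\bar\Pi$ and the same values of all $D^jF$. Since
\[
F=\frac{B_0}{d_0B_1}\Bigl(d_2+d_4+\frac{d_2d_3}{d_5}\Bigr)
\]
is injective in $d_5$, all labels of $A\Pi$ and $\bar\Pi$ agree, by induction.

Let $\tau(\mathbf q)$ denote the six labels of a quadruple. We have shown that
\[
\bigl(\tau(\mathbf q),\tau(A\mathbf q)\bigr)=(u_8,\dots,u_{13},\bar Du_8,\dots,\bar Du_{13}).
\]
By (\ref{discr}) the last five entries are functions of the first seven. So this map of eight variables has rank at most seven, and the kernels of $d\tau$ and $d(\tau\circ A)$ have a common non-zero vector.

The maps $(X,Y)\mapsto(X+\alpha,Y-\alpha X+\beta)$ add $\alpha$ to abscissas and subtract $\alpha$ from slopes, so they preserve labels. They move $q_4$ to an arbitrary point, so their orbits are the fibres of $\tau$. Their Lie algebra $\mathfrak k$ is spanned by $W=E_{21}-E_{32}$ and $W^2=-E_{31}$. Identifying the tangent space at $\mathbf q$ with $sl_3$, we obtain
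\[
\mathfrak k\cap A^{-1}\mathfrak kA\ne0.
\]
This intersection is closed under squaring, so it contains $E_{31}$. Then $AE_{31}A^{-1}$ is an element of $\mathfrak k$ with zero square, hence a multiple of $E_{31}$. Thus $A$ preserves the image and the kernel of $E_{31}$, that is, $A$ is lower triangular. It acts on abscissas by $X\mapsto\lambda X+\mu$. Since $d_0$ and $d_2$ are differences of abscissas of $q_0,q_1,q_2$, we conclude that $\bar D(d_2/d_0)=d_2/d_0$.

If a family of such equations satisfied (\ref{limit}), the terms of order $\varepsilon$ in the last equality would give $D_x(d_2/d_0)=0$. But (\ref{vchain}) gives $D_xd_0=4d_0(v-v_1+v_2)$, and so
\[
D_x\ln(d_2/d_0)=4(d_0-d_1+d_2)\ne0.\qedhere
\]
\end{proof}

\section{Examples}

We apply Theorem \ref{exist} with $\Gamma=\Gamma_0^\varepsilon$ to equations considered in \cite{ZZ}. Their numbers and integrals are taken from \cite{HZhS}. Throughout, $U=e^{-u}$.

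\begin{example}\label{exb}
Equation $(3^*b)$ and its $n$-integral are
\begin{gather*}
t_{1x}=(1+Re^{t+t_1})t_x+\sqrt{R^2e^{2(t+t_1)}+2Re^{t+t_1}}\sqrt{t_x^2-4},\\
I=\frac{t_{xx}-t_x^2+4}{\sqrt{t_x^2-4}}.
\end{gather*}
Put $C=\cosh2\varepsilon$ and $\Delta=\sqrt{U^2-2CUU_{\bar1}+U_{\bar1}^2}$. The discretization is
\begin{equation}\label{eqb}
U^2U_{1\bar1}=(UU_1+R)U_{\bar1}-CRU-\Delta\sqrt{R^2+2RUU_1}.
\end{equation}
Its $m$-integral and $n$-integral are
\[
\frac{\sqrt{R+2UU_1}+\sqrt{R+2U_1U_2}}{U_1},\qquad
\frac{(U-CU_{\bar1}-\Delta)(U_{\bar2}-CU_{\bar1}-\bar D\Delta)}{U_{\bar1}^2}.
\]
\end{example}

\begin{example}\label{exa}
Equation $(3^*a)$ and its $n$-integral are
\[
t_{1x}=t_x+\sqrt{e^{2t}+Re^{t+t_1}+e^{2t_1}},\qquad I=t_{xx}-\tfrac12t_x^2-\tfrac12e^{2t}.
\]
Put $\rho=\sqrt{4UU_{\bar1}+\varepsilon^2}$. In place of the linear equation of \cite{ZZ} we obtain
\begin{equation}\label{eqa}
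U_1\,\rho-U\,D\rho=\varepsilon\sqrt{U^2+RUU_1+U_1^2}.
\end{equation}
It has the $n$-integral $(\rho+\bar D\rho)/U_{\bar1}$ and, for $R^2\ne4$, the $m$-integral
\[
\operatorname{arcsinh}\frac{2U/U_1+R}{\sqrt{4-R^2}}+\operatorname{arcsinh}\frac{2U_2/U_1+R}{\sqrt{4-R^2}}.
\]
\end{example}

\begin{example}\label{exk}
Equations $(2^*b)$, $(5^*)$, $(6^*)$ have the form $t_{1x}=K(t,t_1)t_x$. Each has an $x$-integral $F(t,t_1)$ and an $n$-integral $I=t_{xx}/t_x+\mu(t)t_x$. Let $\chi$ be a non-constant solution of $\chi''=\mu\chi'$. Then the equation $F(u_{\bar1},u_{1\bar1})=F(u,u_1)$ has the $n$-integral
\[
\frac{\chi(u_{\bar2})-\chi(u_{\bar1})}{\chi(u_{\bar1})-\chi(u)}.
\]
This answers the question left open in \cite{ZZ}. These discrete equations belong to the class described in \cite{St}.
\end{example}

\begin{remark}
The equation found for $(3^*b)$ in \cite{ZZ} is (\ref{eqb}) at $C=-1$, $\Delta=-(U+U_{\bar1})$, whereas the continuum limit is $C\to1$. Indeed, let $R>0$ and let $E$ be the positive root of $UE^2-\sqrt{2R}\,E=U_1$. Then (\ref{eqb}) becomes $U_{1\bar1}=U_{\bar1}E^2+\sqrt{2R}\,E$, as in \cite{ZZ}. It follows that
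\[
\bar DE=E+\sqrt{2R}/U_{\bar1},\qquad U_1+U_{1\bar1}=(U+U_{\bar1})E^2,\qquad U_{1\bar1}=U_{\bar1}E\,\bar DE.
\]
So $(U+U_{\bar1})(U_{\bar1}+U_{\bar2})/U_{\bar1}^2$ is an $n$-integral, in agreement with Example \ref{exb}. With positive roots it should replace the ratio $(U+U_{\bar1})/(U_{\bar1}+U_{\bar2})$ given in the arXiv version of \cite{ZZ}, since $D$ multiplies that ratio by $(E/\bar DE)^2\ne1$.
\end{remark}

It remains to derive the formulas. Take $\varepsilon>0$ and put $V=e^{-t}$.

In Example \ref{exb} the equation $I=0$ is $V_{xx}=4V$. With $S=\sinh2\varepsilon$ this gives
\[
P=\frac{2(CU-U_{\bar1})}{SU},\qquad Q=\frac{2(U-CU_{\bar1})}{SU_{\bar1}},
\]
and hence $\sqrt{P^2-4}=2\Delta/(SU)$ and $\sqrt{Q^2-4}=2\Delta/(SU_{\bar1})$. Substitution into (\ref{main}) yields (\ref{eqb}). Since $a=(p^2-4)^{-1/2}$, formula (\ref{second}) gives
\[
e^{\tilde G}=\frac{CU_{\bar1}-U_{\bar2}+\bar D\Delta}{U-CU_{\bar1}+\Delta}.
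\]
The stated $n$-integral is $-S^2e^{\tilde G}$, because $(U-CU_{\bar1})^2-\Delta^2=S^2U_{\bar1}^2$.

In Example \ref{exa} the equation $I=0$ is $2VV_{xx}=V_x^2-1$, so $V$ is quadratic in $x$. Hence $4UU_{\bar1}+\varepsilon^2=(2U+\varepsilon V_x(0))^2$, and
\[
P=\frac{2U-\rho}{\varepsilon U},\qquad Q=\frac{\rho-2U_{\bar1}}{\varepsilon U_{\bar1}},\qquad a=1.
\]
Thus (\ref{main}) becomes (\ref{eqa}), and $\varepsilon\tilde G=4-(\rho+\bar D\rho)/U_{\bar1}$.

In Example \ref{exk} the equation $I=0$ says that $\chi(t)$ is linear in $x$. Hence
\[
\chi'(u)P=\chi'(u_{\bar1})Q=\frac{\chi(u_{\bar1})-\chi(u)}{\varepsilon},\qquad a=\frac1p,
\]
and $e^{\tilde G}$ is the stated ratio. Equation (\ref{main}) conserves $F(u,u_1)$, so it coincides locally with $F(u_{\bar1},u_{1\bar1})=F(u,u_1)$.

\end{document}
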